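# Eigenchannel intensities inside multimode disordered waveguides: Exact profiles from diffusion to Anderson localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the mean intensity of a transmission eigenchannel at every position $x$ inside an $N$-mode disordered waveguide, in the isotropic weak-scattering model. The results are exact for any $N$ and any ratio of the length $L$ to the localization length $\xi$. With or without time-reversal symmetry, the profile conditioned on the whole transmission spectrum is reduced to quadratures. Without time-reversal symmetry, and for $N=1$ in either case, the profile conditioned on one eigenvalue is obtained in closed form, as a finite sum of single integrals. This also gives the multimode extension of the classical formula for the total average intensity. Deep in the localized regime the average profile of the resonances is Gaussian in both symmetry classes, $\ln\langle I\rangle_{reso}\simeq x(L-x)/L\xi$. Where the closed form applies, we also find its amplitude and the shift of its maximum.

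## I. INTRODUCTION

The energy stored inside an open disordered sample is strongly correlated with the transmission through it. For a single propagating mode, the intensity averaged over all realizations has long been known exactly [1]. Sánchez-Gil and Freilikher [2] compared that formula with simulations of a rough waveguide, and then sorted the realizations by their transmission coefficient $T$. Those above a threshold $T_c$, the resonances, produced a broad maximum that depends only on $L/\xi$ and $T_c$ and moves towards the input as $T_c$ is lowered. These conditional averages were obtained numerically. An effective-cavity description of individual resonances was given in Ref. [3].

With $N$ modes, the corresponding objects are the transmission eigenchannels. Davy *et al.* [4] proposed a partly empirical expression for their diffusive profiles, later adapted to layered media [5]. The most complete theory is that of Gaspard and Goetschy [6]. For a long diffusive waveguide with mean transmission $\bar T$, illuminated at $x=L$, it gives

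$$\langle I(x)\rangle_T=\frac{2T}{\pi\bar T}\sin\frac{\pi x}{L}\cosh\frac{rx}{L},\qquad T=\cosh^{-2}\frac r2 .\tag{1}$$

This result requires $L\ll\xi$, and the extension of the theory to the localized regime is listed there as open. Even the unconditioned multimode intensity is only partly known: there are local-diffusion descriptions [7], and transfer-matrix results in the ballistic regime or at the ends of the sample [8]. The exact solutions [9–11] of the Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [12] do not settle these questions. They concern eigenvalues, whereas the internal field also involves the overlaps between eigenvectors at two different lengths.

We solve this problem for the DMPK model, whose $N=1$ case is the rapid-phase-averaged model of Ref. [2]. The model is described in Sec. II. Section III treats both symmetry classes, and gives the profile for a prescribed transmission spectrum, Eq. (11), and the Gaussian law for resonances, Eq. (12). Section IV gives the closed form, Eq. (17), and its consequences. Section V summarizes the results and their limits.

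## II. SCATTERING MODEL

### A. Transfer matrix and transmission eigenvalues

The disorder occupies $0\le x\le L$, and the wave is incident from the right. We put

$$s=x/\xi,\qquad t=L/\xi,\qquad \bar x=(x-L/2)/L .$$

The flux-normalized mode amplitudes form a vector $\psi(x)\in\mathbb C^{2N}$. Let $\bar a=2N+1-a$, and let $J$ be the matrix whose nonzero entries are $J_{a\bar a}=-J_{\bar aa}=1$ for $a\le N$. Its eigenspaces $J=i$ and $J=-i$ contain the waves travelling to the left and to the right. The transfer matrix, defined by $\psi(x)=M(s)\psi(0)$, obeys the Stratonovich equation

$$dM=J\,dH\circ M,\qquad M(0)=1 .\tag{2}$$

Here $H$ is a Brownian motion with $\mathrm{Tr}(A\,dH)\,\mathrm{Tr}(B\,dH)=\mathrm{Tr}(AB)\,ds$. The matrices $H,A,B$ are real symmetric in the presence of time-reversal symmetry ($\beta=1$) and Hermitian in its absence ($\beta=2$).

Flux is conserved, $M^\dagger JM=J$, so $M$ lies in $\mathcal G=Sp(2N,\mathbb R)$ or $U(N,N)$. The unitary matrices in $\mathcal G$ form a subgroup $\mathcal K$. Since Eq. (2) is linear, all moments of $M$ are finite.

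Itô's rule for $Q=M^\dagger M$ gives

$$dQ=M^\dagger dY\,M+\gamma Q\,ds,\qquad dY\,\mathrm{Tr}(B\,dY)=2(B-JBJ^{-1})\,ds,\tag{3}$$

where $dY=J\,dH-dH\,J$ and $\gamma=\beta N+2-\beta$. This is Brownian motion on the symmetric space $\mathcal G/\mathcal K$ [10]. Conjugation by $\mathcal K$ brings $Q$ to the form $D=\mathrm{diag}(e^{r_a})$ with $r_{\bar a}=-r_a$. The $N$ nonnegative exponents obey

$$dr_n=\sqrt2\,dB_n+\Big[\coth r_n+\beta\sum_{j\ne n}\frac{\sinh r_n}{\cosh r_n-\cosh r_j}\Big]ds ,\tag{4}$$

with independent standard Brownian motions $B_n$. This is the DMPK equation with $\xi=\gamma\ell/2$, where $\ell$ is the mean free path [12].

### B. Intensity inside the disordered region

We define $I(x)=|\psi(x)|^2$. For equal mode velocities, this is the intensity integrated over the cross section and averaged over the rapid oscillations.

Let $W$ be the $2N\times N$ matrix with columns $W_n=(e_n+ie_{\bar n})/\sqrt2$, where $e_a$ are the coordinate vectors. Then $JW=iW$. Only the transmitted wave is present at $x=0$, so $\psi(0)=Wv$ and

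$$I(x)=v^\dagger C(s)v,\qquad C=W^\dagger QW .$$

At $x=L$ the incident and reflected fluxes have sum $v^\dagger C(t)v$ and difference $|v|^2$. The incident flux is therefore $\frac12v^\dagger[1+C(t)]v$. It follows that the eigenchannels correspond to the unit eigenvectors $v_n$ of $C(t)$, whose eigenvalues are $c_n=\cosh r_n$. For unit incident flux,

$$T_n=\frac{2}{1+c_n},\qquad I_n(x)=T_n\,v_n^\dagger C(s)\,v_n .\tag{5}$$

For $N=1$, $C$ is the variable $u$ of Ref. [2], and its law does not depend on $\beta$.

### C. Analytical approach: Triangular decomposition

Write $Q=b^\dagger b$, with $b$ upper triangular and $b_{aa}>0$. By the Iwasawa decomposition [13], $b\in\mathcal G$ and $b_{\bar a\bar a}=1/b_{aa}$. For $u\in\mathbb C^N$, extended by $u_{\bar a}=-u_a$, define

$$\varphi_u(Q)=\prod_{a=1}^Nb_{aa}^{2(u_a-\rho_a)},\qquad \rho_a=\frac{1+\beta(N-a)}2,\qquad \varepsilon(u)=\sum_{a=1}^N(u_a^2-\rho_a^2).\tag{6}$$

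We claim that

$$\langle\varphi_u(Q(s))\rangle=e^{\varepsilon s},\qquad \langle\varphi_u(Q(s))\,Q(s)\rangle=e^{\varepsilon s}\,\mathrm{diag}\,[q_a(u,s)],\tag{7}$$

where the $2N$ elementary functions $q_a$ solve the triangular system

$$\frac{dq_a}{ds}=(1+2u_a)q_a+\sum_{j<a}n_{ja}q_j,\qquad q_a(u,0)=1 .\tag{8}$$

Here $n_{ja}=2$ if $j=\bar a$, and $n_{ja}=\beta$ otherwise.

To prove this, note that the law of $dH$ is invariant under conjugation by $\mathcal K$. Hence $b(s+s')=b'\,b(s)$, where $b'$ is an independent copy of $b(s')$. Since $\varphi_u$ is multiplicative in $b$, the maps $A\mapsto\langle\varphi_u\,b^\dagger Ab\rangle$ form a semigroup. They send diagonal matrices to diagonal matrices, because the law of $Q$ is invariant under conjugation by every diagonal sign matrix that takes $J$ to $\pm J$.

The generator is found from a thin slice, $Q=1+dY+\gamma\,ds$. By Eq. (3), $|dY_{ja}|^2=n_{ja}ds$ for $j\neq a$, and the $dY_{aa}$ with $a\le N$ are independent with variance $2\,ds$. From $b_{aa}^2=Q_{aa}-\sum_{j<a}|b_{ja}|^2$ we obtain, for $a\le N$,

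$$\ln b_{aa}^2=dY_{aa}+[\gamma-\beta(a-1)-1]\,ds=dY_{aa}+2\rho_a\,ds .$$

Thus $\langle\varphi_u\rangle=1+\varepsilon\,ds$. Multiplication by $b_{aa}^2$ raises $u_a$ by one, so $\langle\varphi_ub_{aa}^2\rangle=1+(\varepsilon+1+2u_a)ds$ for every $a\le 2N$. Finally, $\langle\varphi_u|b_{ja}|^2\rangle=n_{ja}ds$ for $j<a$. These relations give Eqs. (7) and (8).

## III. GIVEN TRANSMISSION SPECTRUM: RESONANCES

### A. Exact profile

The transition density of $Q$ with respect to the invariant measure is [13]

$$p_t(Q',Q)=\text{const}\int_{\mathbb R^N}\!d\lambda\,\mathcal P(\lambda)\,e^{\varepsilon(i\lambda)t}\int_{\mathcal K}\!dU\,\varphi_{i\lambda}(UQ'U^\dagger)\,\varphi_{-i\lambda}(UQU^\dagger).\tag{9}$$

Here $dU$ is the Haar measure, and the Plancherel density is

$$\mathcal P(\lambda)=\prod_af_1(\lambda_a)\prod_{a<j}f_\beta(\lambda_a-\lambda_j)f_\beta(\lambda_a+\lambda_j),\tag{10}$$

with $f_1(\lambda)=\lambda\tanh\pi\lambda$ and $f_2(\lambda)=\lambda^2$.

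By $\mathcal K$-invariance, prescribing the transmission spectrum amounts to prescribing $Q(t)=D$. By the Markov property, the conditional mean of $Q(s)$ is

$$\langle Q(s)\,p_{t-s}(Q(s),D)\rangle/p_t(1,D).$$

We insert Eq. (9). The integrals converge absolutely, and Eq. (7) gives

$$\langle Q(s)\varphi_{i\lambda}(UQ(s)U^\dagger)\rangle=e^{\varepsilon s}\,U^\dagger\mathrm{diag}(q_a)\,U .$$

Together with Eq. (5), this yields, for $\beta=1,2$ and all $N$ and $L$,

$$\boxed{\ \langle I_n(x)\,|\,T_1,\dots,T_N\rangle=T_n\,\frac{\int d\lambda\,\mathcal P(\lambda)\,e^{-\lambda^2t}\sum_{a=1}^{2N}q_a(i\lambda,s)\,\Phi_{an}(\lambda)}{\int d\lambda\,\mathcal P(\lambda)\,e^{-\lambda^2t}\sum_{a=1}^{2N}\Phi_{an}(\lambda)}\ }\tag{11}$$

where

$$\Phi_{an}(\lambda)=\int_{\mathcal K}dU\,|(UW_n)_a|^2\,\varphi_{-i\lambda}(UDU^\dagger).$$

The denominator is the spherical-function solution of the DMPK equation [10]. All the dependence on position is in the functions $q_a$.

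### B. Resonances in the localized regime

Following Ref. [2], we call an eigenchannel resonant if $T_n\ge T_c=\cosh^{-2}(r_c/2)$, and write $\langle I(x)\rangle_{reso}$ for the mean of $I_n(x)$ over such channels. Fix $N$, $0<T_c<1$ and $|\bar x|<1/2$. We show that, for $\beta=1,2$ and $L/\xi\to\infty$,

$$\boxed{\ \ln\langle I(x)\rangle_{reso}=\frac{x(L-x)}{L\xi}+O\!\left(\ln\frac L\xi\right).}\tag{12}$$

Let $Z(s)=\langle\sum_{T_n\ge T_c}v_n^\dagger C(s)v_n\rangle$, so that $Z(0)$ is the mean number of resonant channels. Then $\langle I\rangle_{reso}$ lies between $T_cZ(s)/Z(0)$ and $Z(s)/Z(0)$. It is therefore enough to prove

$$\ln Z(s)=-t\bar x^2+O(\ln t),\qquad -\tfrac12\le\bar x<\tfrac12 .\tag{13}$$

*Upper bound.* Take $u_a=-\rho_a$ for $a<N$ and $u_N=-\frac12-\bar x$, so that $\varepsilon=\bar x^2+\bar x$. In Eq. (8) the rates $1+2u_a$ with $a<N$ are at most $-1$, while $1+2u_N=-2\bar x>-1$. Hence $q_N=O(e^{-2\bar xs})$. Consider the nonnegative matrix

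$$\Theta(Q)=\int_{\mathcal K}dU\,\varphi_u(UQU^\dagger)\,U^\dagger e_Ne_N^\dagger U .$$

By Eq. (7) and the independence of the increments of $b$,

$$\langle\mathrm{Tr}\,Q(s)\Theta(Q(t))\rangle=e^{\varepsilon t}q_N(u,s)=O(e^{-t\bar x^2}).\tag{14}$$

The function $\Theta$ is $\mathcal K$-covariant, and $\Theta(D)$ is diagonal by the sign symmetries used above. Thus Eq. (14) bounds $Z(s)$, provided that $\Theta(D)_{aa}$ exceeds a positive constant whenever $|r_a|\le r_c$.

To check this, use a signed permutation in $\mathcal K$ to arrange that $a=N$ and $r_1\le\dots\le r_{N-1}\le0$. Then $r_i-r_j\ge-2r_c$ for all $i>j$. Define $V\in\mathcal K$ by $D^{1/2}U^\dagger=Vb$. The Jacobian of this map is $dV=\varphi_{-\rho}(UDU^\dagger)\,dU$ [13], so

$$\Theta(D)_{NN}=\int_{\mathcal K}dV\,b_{NN}^{-2\bar x}\,|U_{NN}|^2 .$$

For $V$ within a small distance $\eta$ of the identity, write $V=V_-V_+$, with lower and upper triangular factors equal to $1+O(\eta)$. Then

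$$U^\dagger b^{-1}=(D^{-1/2}V_-D^{1/2})\,D^{-1/2}V_+ .$$

The ordering of the $r_i$ makes the first factor $1+O(\eta e^{r_c})$, uniformly in $D$. For a fixed small $\eta$, Gram–Schmidt orthogonalization then gives $|U_{NN}|\ge\frac12$ and $\frac12\le b_{NN}e^{-r_N/2}\le2$. This neighborhood of the identity supplies the required constant.

*Lower bound.* Now order $r_1\ge\dots\ge r_N\ge0$. Since $C(s)\ge\cosh r_N(s)$, $Z(s)$ is at least the average of $\cosh r_N(s)$ times the indicator of the event $r_N(t)\le r_c$. The two-sided heat kernel estimate of Anker and Ji [14] implies that, for large $t$ and $r_1=O(t)$,

$$\ln p_t(1,D)=-\sum_{a=1}^N\frac{(r_a+2\rho_at)^2}{4t}+O(\ln t).\tag{15}$$

The radial volume element is comparable to $\exp(2\sum_a\rho_ar_a)$ when $r_N$ and all the gaps exceed one.

Let $s>0$ and $r_*=2s(t-s)/t$. Note that $r_*<2s\le2\rho_as$ for $a<N$. We require $r_N(s)$ to lie within one of $r_*$, and every other $r_a(s)$ within one of $2\rho_as$. By Eq. (15), this has probability $\exp[-(r_*-s)^2/4s+O(\ln t)]$.

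For the smallest exponent, the interaction term in Eq. (4) is negative. From $s$ onwards, $r_N$ therefore stays below the single-mode process with the same starting point and noise. By Eq. (15) with $N=1$, that process ends in $[0,r_c]$ with probability $\exp[-(r_*+t-s)^2/4(t-s)+O(\ln t)]$. The exponents add up to

$$r_*-\frac{(r_*-s)^2}{4s}-\frac{(r_*+t-s)^2}{4(t-s)}=-t\bar x^2 .$$

For $s=0$ only the second step is needed. This proves Eqs. (13) and (12).

## IV. EIGENCHANNEL, RESONANT AND TOTAL AVERAGE FIELDS

### A. Closed form

In this section $\beta=2$, which for $N=1$ also covers $\beta=1$. The mean profile of the eigenchannels with transmission $T=2/(1+c)$ is

$$\langle I(x)\rangle_T=T\,\frac{w(s,c)}{w(0,c)},\qquad w(s,c)=\Big\langle\sum_n\delta(c-c_n)\,v_n^\dagger C(s)v_n\Big\rangle .\tag{16}$$

Let $P_\nu$ be the Legendre function, and put

$$\nu=-\tfrac12+i\mu,\qquad E_\nu=\nu(\nu+1),\qquad \Delta=E_l-E_\nu=\mu^2+(l+\tfrac12)^2 .$$

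Our main result is that, for all $N\ge1$, $t>0$ and $0\le s\le t$,

$$\boxed{\begin{aligned}w(s,c)=\sum_{l=0}^{N-1}\frac{(-1)^l(2l+1)}{\pi}\int_0^\infty&d\mu\,\mu\sinh(\pi\mu)\,\frac{a_l(\mu)}{\Delta}\,e^{-\Delta t}\\&\times\big[A_2\,P_\nu(c)P_l(c)-A_0\,(c^2-1)P_\nu'(c)P_l'(c)\big],\end{aligned}}\tag{17}$$

where

$$a_l(\mu)=\frac{|\Gamma(N+\frac12+i\mu)|^2}{(N+l)!\,(N-l-1)!},\qquad A_j=\oint\frac{dm}{2\pi i}\,\frac{m^j\,(m+N)\,e^{2ms}}{(m^2-m-E_\nu)(m^2+m-E_l)} .\tag{18}$$

The contour encloses the poles $m=\frac12\pm i\mu$, $l$ and $-l-1$, so each $A_j$ is a sum of four exponentials in $s$. At $s=0$ one has $A_2=1$ and $A_0=0$, and Eq. (17) reduces to Frahm's eigenvalue density [9].

### B. Derivation

Ratios of determinants are known to give closed equations for the eigenvalue statistics [15]. We show that the equations remain closed when the ratio is multiplied by a resolvent, which retains the eigenvectors. We then decouple them by taking a divergence and a curl, as in a Hodge decomposition.

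*Closed equations.* From Eq. (3) and $W^\dagger M^\dagger JMW=i$, the matrix $C$ is a Markov process with drift $2NC$ and

$$dC_{ij}\,dC_{kl}=2(C_{il}C_{kj}-\delta_{il}\delta_{kj})\,ds .$$

Call its generator $\mathcal L$. For two spectral variables $z$ and $y$, let

$$R_z=(C-z)^{-1},\quad g_z=\mathrm{Tr}R_z,\quad\sigma_z=z^2-1,\quad h_z=\partial_z\sigma_z\partial_z,\quad\kappa=z-y,$$

$$\Psi=\frac{\det(C-y)}{\det(C-z)},\qquad F=\Psi R_z,\qquad G=\Psi R_y .$$

Itô's rule gives $\mathcal L\ln\det(C-z)=N^2-\sigma_zg_z^2$ and

$$\begin{aligned}\mathcal LR_z&=2g_z(zR_z+\sigma_zR_z^2),\\ \mathcal L\Psi&=\Psi\,\{\sigma_zg_z^2-\sigma_yg_y^2+\mathrm{Tr}[(C^2-1)(R_y-R_z)^2]\},\\ \mathcal L(\Psi R)&=(\mathcal L\Psi)R+\Psi\mathcal LR-2\Psi(C^2-1)(R_y-R_z)R^2,\end{aligned}\tag{19}$$

where $R$ is $R_z$ or $R_y$. We expand in partial fractions, and use $\partial_z\Psi=g_z\Psi$, $\partial_y\Psi=-g_y\Psi$ and $\partial_zR_z=R_z^2$. The result is

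$$\begin{aligned}\mathcal L\Psi&=\mathcal M\Psi,\\ \mathcal LF&=\mathcal MF+2z\,\partial_zF+2\sigma_y(F-G)/\kappa^2,\\ \mathcal LG&=\mathcal MG-2y\,\partial_yG+2\sigma_z(F-G)/\kappa^2,\end{aligned}\tag{20}$$

with

$$\mathcal M=h_z-h_y-\frac2\kappa(\sigma_z\partial_z+\sigma_y\partial_y)=\kappa\,(h_z-h_y)\,\kappa^{-1}.$$

*Separation of variables.* Define

$$K=\frac{\Psi-1}{\kappa},\qquad \Xi=\kappa\Big[\partial_z\frac{\sigma_zF}{\kappa^2}+\partial_y\frac{\sigma_yG}{\kappa^2}\Big],\qquad \Omega=\frac{\partial_yF+\partial_zG}{\kappa}.$$

Expanding the derivatives shows that the last two lines of Eq. (20) are equivalent to

$$\mathcal LF=\partial_z(\kappa\Xi)-\kappa^2\partial_y\frac{\sigma_y\Omega}{\kappa},\qquad \mathcal LG=-\partial_y(\kappa\Xi)+\kappa^2\partial_z\frac{\sigma_z\Omega}{\kappa}.\tag{21}$$

When these are inserted in the definitions of $\Xi$ and $\Omega$, the mixed derivatives cancel. Together with the first line of Eq. (20), this gives

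$$\mathcal LK=(h_z-h_y)K,\qquad \mathcal L\Xi=(h_z-h_y)\Xi,\qquad \mathcal L\Omega=\partial_z^2(\sigma_z\Omega)-\partial_y^2(\sigma_y\Omega).\tag{22}$$

The functions $\kappa K$, $\kappa\Xi$ and $\kappa\Omega$ are polynomials in $y$ that vanish at $y=z$. Hence $K$ and $\Xi$ are polynomials in $y$ of degree at most $N-1$, and $\Omega$ has degree at most $N-2$. Their coefficients are rational in $z$, have poles only on the spectrum of $C$, and vanish at infinity, with $\Omega=O(z^{-2})$. Setting $y=z$ in Eq. (21) gives

$$\mathcal LR_z=(\Xi-\sigma_z\Omega)\big|_{y=z}.\tag{23}$$

*Legendre transforms.* For a function $X(z,y)$ of this type, let

$$[X]_{\nu l}=-\frac12\oint\frac{dz}{2\pi i}\int_{-1}^1\!dy\,P_\nu(z)P_l(y)\,X,$$

$$\{X\}_{\nu l}=-\frac1{2E_\nu E_l}\oint\frac{dz}{2\pi i}\int_{-1}^1\!dy\,\sigma_zP'_\nu(z)\,\sigma_yP'_l(y)\,X\qquad(l\ge1).$$

The contour surrounds the spectrum of $C$ and avoids $(-\infty,-1]$. By Eq. (22) and $h_zP_\nu=E_\nu P_\nu$, the quantities $[K]_{\nu l}$, $[\Xi]_{\nu l}$ and $\{\Omega\}_{\nu l}$ are eigenfunctions of $\mathcal L$ with eigenvalue $E_\nu-E_l$. They and their derivatives grow at most polynomially in $C$, so their conditional means evolve exponentially at this rate.

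To invert the transforms, put $d\hat\mu=\mu\tanh(\pi\mu)\,d\mu$ on $\mu>0$. Mehler's formulas [16] state that, for $z\le-1$ and $\zeta\ge1$,

$$S_\nu(z)\equiv\int_1^\infty\frac{P_\nu(c)\,dc}{c-z}=\frac{\pi P_\nu(-z)}{\cosh\pi\mu},\qquad \frac1{\zeta-z}=\int d\hat\mu\,P_\nu(\zeta)S_\nu(z).$$

The second formula extends to $\zeta=\cosh\theta$ with $|\mathrm{Im}\,\theta|\le1$. There Laplace's integral bounds $|P_\nu(\zeta)|$ by a constant times $e^{\mu+|\mathrm{Re}\,\theta|/2}$, while $S_\nu=O(e^{-\pi\mu})$. We take the contour in this region, and the same bounds justify the interchanges of averages and integrals below.

Cauchy's formula in $z$ and Legendre orthogonality in $y$ now give, for $z\le-1$,

$$\begin{aligned}\Xi&=\sum_{l=0}^{N-1}(2l+1)P_l(y)\int d\hat\mu\,S_\nu(z)\,[\Xi]_{\nu l},\\ \Omega&=\sum_{l=1}^{N-1}(2l+1)P'_l(y)\int d\hat\mu\,S'_\nu(z)\,\{\Omega\}_{\nu l}.\end{aligned}\tag{24}$$

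The second line uses $\oint\Omega\,dz=0$ and the identity

$$\frac1{1-z}-\frac1{\zeta-z}=\int d\hat\mu\,\frac{\sigma_\zeta P'_\nu(\zeta)\,S'_\nu(z)}{E_\nu},$$

which is Mehler's formula differentiated in $z$ and integrated in $\zeta$.

*Averages at the observation point.* At $C=1$ we have $K=\sum_{j=0}^{N-1}(1-y)^j/(1-z)^{j+1}$. The $j$th Taylor coefficient of $P_\nu$ at $1$ is a polynomial of degree $j$ in $E_\nu$. Thus $[K]_{\nu l}$ is initially a polynomial in $E_\nu$ of degree less than $N$. By Taylor's formula it equals $\delta_{\nu l}/(2l+1)$ for $\nu=0,\dots,N-1$. Lagrange interpolation then gives, at length $s$ and for any complex $\nu$,

$$\langle[K]_{\nu l}\rangle=\omega_l\,\Pi_\nu\,\frac{e^{(E_\nu-E_l)s}}{E_\nu-E_l},\tag{25}$$

where

$$\Pi_\nu=\prod_{j=0}^{N-1}(E_\nu-E_j)=\frac{\Gamma(\nu+N+1)}{\Gamma(\nu-N+1)},\qquad \omega_l=\frac{(-1)^{N-1-l}}{(N+l)!\,(N-1-l)!},\qquad\omega_N=0 .$$

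Next we take traces with $C$. From $\mathrm{Tr}\,CF=(N+z\partial_z)\Psi$ and $\mathrm{Tr}\,CG=(N-y\partial_y)\Psi$, we find

$$\mathrm{Tr}\,C\Xi=(\mathcal A^+_z-\mathcal A^-_y)K,\qquad \mathrm{Tr}\,C\Omega=[(N-1)\partial_z+(N+1)\partial_y+\kappa\,\partial_z\partial_y]K,$$

where $\mathcal A_z^\pm=\partial_z z\sigma_z\partial_z+z\pm N(\sigma_z\partial_z+z)$. We integrate by parts, which exchanges $\mathcal A^+$ and $\mathcal A^-$, and use the recurrences

$$(2\nu+1)zP_\nu=(\nu+1)P_{\nu+1}+\nu P_{\nu-1},\qquad(2\nu+1)\sigma_zP_\nu'=E_\nu(P_{\nu+1}-P_{\nu-1}).$$

Both $[\mathrm{Tr}\,C\Xi]_{\nu l}$ (with $j=2$) and $\{\mathrm{Tr}\,C\Omega\}_{\nu l}$ (with $j=0$) then take the form

$$\begin{aligned}&\frac{(\nu+1)^j(\nu+1-N)[K]_{\nu+1,l}+\nu^j(\nu+N)[K]_{\nu-1,l}}{2\nu+1}\\&\qquad-\frac{(l+1)^j(l+1+N)[K]_{\nu,l+1}+l^j(l-N)[K]_{\nu,l-1}}{2l+1}.\end{aligned}\tag{26}$$

We average this with Eq. (25), using

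$$(\nu+1-N)\Pi_{\nu+1}=(\nu+1+N)\Pi_\nu,\qquad(l+1+N)\,\omega_{l+1}=(l+1-N)\,\omega_l .$$

Apart from a common factor, the four terms become the residues of Eq. (18) at $m=\nu+1$, $-\nu$, $-l-1$ and $l$, in that order. The average of expression (26) is therefore $\omega_l\Pi_\nu e^{-\Delta s}A_j$.

*Propagation to the input.* Let

$$\mathcal W(z)=\langle\mathrm{Tr}\,C(s)R_z(t)\rangle=\int_1^\infty\frac{w(s,c)\,dc}{c-z}.$$

By Eqs. (23) and (24), and the exponential evolution from $s$ to $t$,

$$\partial_t\mathcal W=\sum_{l=0}^{N-1}(2l+1)\,\omega_l\int d\hat\mu\,\Pi_\nu\,e^{-\Delta t}\,\big[A_2S_\nu(z)P_l(z)-A_0\,\sigma_zS_\nu'(z)P_l'(z)\big].\tag{27}$$

As $t\to\infty$, Eq. (13) gives $Z(0)\to0$ for every $T_c$, so all the $c_n$ diverge in probability. At fixed $s$ and $z\le-1$, dominated convergence then gives $\mathcal W\to0$. Hence $\mathcal W$ equals the right side of Eq. (27) with an extra factor $-1/\Delta$ in the integrand.

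The Gaussian factor in $\mu$ allows this identity to be continued in $z$ up to the cut $[1,\infty)$. Across the cut, $\mathcal W$ and $S_\nu$ jump by $2\pi i\,w$ and $2\pi iP_\nu$. Finally, the reflection formula for $\Gamma$ gives $-\omega_l\Pi_\nu=(-1)^la_l(\mu)\cosh(\pi\mu)/\pi$. This proves Eq. (17).

### C. Resonant average

Let $t\to\infty$ at fixed $N$, $T$ and $|\bar x|<1/2$. The poles $m=l$ and $m=-l-1$ contribute $O(e^{-t/4})$ to $w$, because $2ls\le l(l+1)t$. The other two poles combine into an integral along $\mathrm{Re}\,m=\frac12$:

$$\sum_{l=0}^{N-1}(2l+1)\,\omega_l\,e^{-E_lt}\int\frac{dm}{2i}\,e^{t(m^2+2m\bar x)}\cot(\pi m)\prod_{j=-N}^N(m+j)\;\frac{m^2P_{-m}P_l-\sigma_cP'_{-m}P_l'}{(m^2-l^2)\,[m^2-(l+1)^2]} .\tag{28}$$

The integrand is analytic for $|\mathrm{Re}\,m|<1$, so the line can be moved to the saddle point $m=-\bar x$. The terms with $l\ge1$ are exponentially smaller than the term $l=0$. Laplace's method gives

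$$w(s,c)\simeq\frac{\sqrt\pi\,\bar x\cot(\pi\bar x)\prod_{j=2}^N(j^2-\bar x^2)}{2\sqrt t\;N!\,(N-1)!}\,P_{\bar x}(c)\,e^{-t\bar x^2}.$$

For $s=0$, the neighborhood of $\mu=0$ in Eq. (17) gives

$$w(0,c)\simeq\sqrt\pi\,a_0(0)\,t^{-3/2}e^{-t/4}P_{-1/2}(c).$$

Both estimates have relative error $O(1/t)$. Their ratio yields

$$\boxed{\ \langle I(x)\rangle_T=\frac{2L}{\pi\xi}\,\bar x\cot(\pi\bar x)\prod_{j=2}^N\frac{j^2-\bar x^2}{(j-\frac12)^2}\;\frac{T\,P_{\bar x}(c)}{P_{-1/2}(c)}\;\exp\!\Big[\frac{x(L-x)}{L\xi}\Big]\,\big[1+O(\xi/L)\big].}\tag{29}$$

The average resonance thus has a width of order $\sqrt{L\xi}$, much larger than $\xi$. For one mode and $T=1$, its height is $(2L/\pi^2\xi)\,e^{L/4\xi}$.

The only factor in Eq. (29) that is not even in $\bar x$ is $P_{\bar x}(c)=1-\bar x\ln T+O(\bar x^2)$. The maximum of the leading term therefore lies at

$$x\simeq\frac L2+\frac\xi2\ln\frac1T .\tag{30}$$

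Equations (29) and (30) account for the three trends seen numerically in Ref. [2]. The maximum is broad, it grows with $L/\xi$, and it moves towards the input as the transmission decreases.

### D. Total average and thick waveguides

By isotropy, the mean intensity for any fixed incident wave is $\langle I\rangle=N^{-1}\langle\sum_nI_n\rangle=2\mathcal W(-1)/N$. Since $S_\nu(-1)=\pi/\cosh\pi\mu$,

$$\langle I(x)\rangle=\frac2N\sum_{l=0}^{N-1}(2l+1)\int_0^\infty d\mu\,\mu\tanh(\pi\mu)\,\frac{a_l(\mu)}{\Delta}\,e^{-\Delta t}A_2 .\tag{31}$$

For $N=1$ this becomes

$$\langle I(x)\rangle=2\pi e^{s-t/4}\int_0^\infty d\mu\,\frac{\mu\sinh\pi\mu}{\cosh^2\pi\mu}\,e^{-\mu^2t}\Big(\cos2\mu s+\frac{\sin2\mu s}{2\mu}\Big).$$

This is the classical result [1] used in Ref. [2], where it is printed without a factor $2\mu$.

The large-$t$ limit of Eq. (31) follows from Eq. (28) on setting $c=-1$, with $P_{-m}$ replaced by $\pi/\sin\pi m$. The $l=0$ term acquires a pole at $m=0$. Including the factor $2/N$, its singular part is $\int e^{t(m^2+2m\bar x)}\,dm/(\pi im)$, and everything else is $O(t^{-1/2})$. Thus

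$$\langle I(x)\rangle=1+\mathrm{erf}\Big(\frac{x-L/2}{\sqrt{L\xi}}\Big)+O\big(\sqrt{\xi/L}\big).\tag{32}$$

The scaling in $(x-L/2)/\sqrt{L\xi}$ noted in Ref. [2] therefore holds asymptotically for every fixed $N$.

The thick-waveguide limit is $N\to\infty$ at fixed $L/\xi$. Log-convexity of $\Gamma$ gives $a_l\le1$, and $a_l\to1$. By dominated convergence, $w(s,c)/N$ tends to Eq. (17) with both $a_l$ and $m+N$ replaced by one, while $w(0,c)$ tends to its value with $a_l=1$. Their ratio gives $\langle I(x)\rangle_T/N$ as an explicit function of $x/L$, $T$ and $L/\xi$ throughout the crossover from diffusion to localization.

As a formal check of the diffusive end, $\ell\ll L\ll\xi$, put $z=-\cosh\theta$. In the first line of Eq. (19), replace $g_z$ by its value $\theta/(2t\sinh\theta)$ for the bimodal law. Then $\mathcal W\sinh\theta$ depends on $\theta$ and $t$ only through $\theta/t$. The condition $\mathcal W\simeq N$ at $t=s$ gives $\mathcal W\simeq N\sinh(\theta s/t)/\sinh\theta$. Its jump across the cut reproduces Eq. (1), with $\bar T=\ell/L$.

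## V. CONCLUDING REMARKS

We have obtained the mean intensity of transmission eigenchannels inside a disordered waveguide for any number of modes and any length. Equation (11) holds with and without time-reversal symmetry, as does the Gaussian law (12) for the resonances. For $\beta=2$, and for the single-mode waveguide, Eq. (17) gives the profile at fixed transmission in closed form. It covers the crossover and the localized regime, which lie beyond the diffusive theory [6]. It also provides the resonant profile (29) and the multimode total average (31).

For $\beta=1$ and $N>1$, we have not integrated Eq. (11) over the remaining eigenvalues in closed form, and the resonant profile is determined only to the accuracy of Eq. (12). All the results refer to the isotropic weak-scattering model without absorption. They are ensemble averages at fixed frequency and need not resemble the intensity in a single realization.

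## References

[1] Yu. L. Gazaryan, Sov. Phys. JETP **29**, 996 (1969); W. Kohler and G. C. Papanicolaou, J. Math. Phys. **15**, 2186 (1974); V. I. Klyatskin, *Stochastic Equations and Waves in Random Media* (Nauka, Moscow, 1980).

[2] J. A. Sánchez-Gil and V. Freilikher, arXiv:cond-mat/0303086.

[3] K. Yu. Bliokh, Yu. P. Bliokh, and V. D. Freilikher, J. Opt. Soc. Am. B **21**, 113 (2004).

[4] M. Davy, Z. Shi, J. Park, C. Tian, and A. Z. Genack, Nat. Commun. **6**, 6893 (2015).

[5] P. Fang, C. Tian, L. Zhao, Yu. P. Bliokh, V. Freilikher, and F. Nori, Phys. Rev. B **99**, 094202 (2019).

[6] D. Gaspard and A. Goetschy, arXiv:2609.39586; see also arXiv:2411.10360.

[7] C. Tian, S.-K. Cheung, and Z.-Q. Zhang, Phys. Rev. Lett. **105**, 263905 (2010); B. A. van Tiggelen, S. E. Skipetrov, and J. H. Page, arXiv:1609.01556.

[8] P. A. Mello and M. Yépez, arXiv:1907.13249.

[9] C. W. J. Beenakker and B. Rejaei, Phys. Rev. Lett. **71**, 3689 (1993); K. Frahm, Phys. Rev. Lett. **74**, 4706 (1995).

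[10] A. Hüffmann, J. Phys. A **23**, 5733 (1990); M. Caselle, Phys. Rev. Lett. **74**, 2776 (1995).

[11] K. Frahm and A. Müller-Groeling, arXiv:cond-mat/9702095.

[12] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988); C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[13] S. Helgason, *Groups and Geometric Analysis* (Academic, Orlando, 1984), Chap. I, Sec. 5, and Chap. IV.

[14] J.-Ph. Anker and L. Ji, Geom. Funct. Anal. **9**, 1035 (1999).

[15] B. Rejaei, Phys. Rev. B **53**, R13235 (1996); P. W. Brouwer and K. Frahm, Phys. Rev. B **53**, 1490 (1996).

[16] *NIST Digital Library of Mathematical Functions*, Sec. 14.20.
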